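\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry,amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Virtually special free-by-cyclic groups and tubular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every CAT(0) free-by-cyclic group with polynomially growing monodromy is virtually special. This answers a question of Brady--Soroko for polynomial growth of every degree. For these groups we show that virtual specialness, virtual RFRS, property (VRC), and the existence of a proper semisimple action on a CAT(0) space are all equivalent to one explicit condition on subgroups of linear growth. We also prove that a tubular group is virtually special if and only if it is CAT(0) and residually finite. This contains a theorem of Wu--Ye on tubular groups with one vertex.
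\end{abstract}

\maketitle

\section{Introduction}

This paper determines when groups from two overlapping classes virtually embed in right-angled Artin groups (RAAGs). Here a \emph{free-by-cyclic group} is a mapping torus $F\rtimes_\Phi\Z$, where $F$ is free of finite rank, and $\Phi\in\mathrm{Out}(F)$ is its \emph{monodromy}. A \emph{tubular group} is the fundamental group of a finite graph of groups whose vertex groups are $\Z^2$ and whose edge groups are $\Z$. A group is \emph{virtually special} if some finite index subgroup embeds in a finitely generated RAAG. It has \emph{property (VRC)} if each cyclic subgroup is a retract of a finite index subgroup. We are guided by two questions.

\begin{question}[{\cite[Section 9, Question 1]{BS}}]\label{q1}
Are all $\mathrm{CAT(0)}$ free-by-cyclic groups virtually special?
\end{question}

\begin{question}[{see \cite[Question 1.2]{WY}}]\label{q2}
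For free-by-cyclic groups, how is the $\mathrm{CAT(0)}$ property related to Agol's virtual $\mathrm{RFRS}$ property?
\end{question}

Hyperbolic free-by-cyclic groups are virtually special by Hagen--Wise \cite{HaW} and Agol \cite{Ag13}. At the other extreme the monodromy grows polynomially, and there the behaviour is mixed. Gersten \cite{Ge} and Delage \cite{De} found examples that are not CAT(0). Lyman \cite{Ly} and Delage constructed families that are CAT(0), and Brady--Soroko \cite{BS} gave virtually special examples of every degree of growth. Liu \cite{Liu} proved that nonpositively curved graph manifolds are virtually special, which covers the CAT(0) examples that come from reducible surface homeomorphisms of polynomial growth. Wu and Ye \cite[Theorem 4.5]{WY} answered Question \ref{q1} for free-by-cyclic groups that are tubular with one vertex. Our main result treats all polynomially growing monodromies.

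\begin{theorem}\label{main}
Let $G$ be a free-by-cyclic group with polynomially growing monodromy. The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $G$ is virtually special.
\item $G$ acts properly by semisimple isometries on a complete $\mathrm{CAT(0)}$ space.
\item $G$ is virtually $\mathrm{RFRS}$.
\item $G$ has $\mathrm{(VRC)}$.
\item The linear pieces of $G$ are Euclidean (Definition \ref{euclid}).
\end{enumerate}
In particular, if $G$ is $\mathrm{CAT(0)}$, then it is virtually special, and hence linear over $\Z$.
\end{theorem}

Condition (5) asks for positive definite quadratic forms on finitely many planes that satisfy finitely many linear equations. Thus superlinear growth creates no new obstruction.

\begin{remark}
We do not settle Question \ref{q1} in full. What remains is exponentially growing monodromy with a periodic conjugacy class; see \S\ref{last}. Also, (1) cannot be improved to virtually \emph{compact} special, even for CAT(0) groups, by \cite[Theorem 1.4]{WY}.
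\end{remark}

Our second result concerns tubular groups, free-by-cyclic or not. Woodhouse \cite{Wo} showed that they are virtually special exactly when they act freely on a finite dimensional CAT(0) cube complex. Merladet Urig\"uen and Minasyan, in part with Wu and Ye, showed that this is equivalent to (VRC), and decided when it holds if the underlying graph has at most one cycle \cite{MM}. Wise \cite{Wi26} recently proved that residually finite tubular groups are linear.

\begin{theorem}\label{tubular}
A tubular group is virtually special if and only if it is $\mathrm{CAT(0)}$ and residually finite. In particular, every $\mathrm{CAT(0)}$ free-by-cyclic tubular group is virtually special, whatever its underlying graph.
\end{theorem}

Neither condition can be dropped, as Gersten's group and Wise's non-Hopfian CAT(0) tubular group \cite{Wi96} show.

The proofs regard a homomorphism defined on a finite index subgroup as a random variable. Such variables on the vertex groups of a splitting can be glued if their laws agree across each edge. A CAT(0) metric gives Gaussian laws that agree, and we replace them by finitely supported ones (Lemma \ref{tomo}). For superlinear growth we also need to prescribe the laws of hyperbolic elements (Propositions \ref{flex} and \ref{adjust}).

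Several ingredients have precedents. Proposition \ref{embed} is an analogue for RAAGs of a criterion for (VRC) in \cite{MM}, and rests on the canonical completion of Haglund--Wise \cite{HW08}. Lemma \ref{circles} is close to the vertex fillings of \cite{DHKT}, and Lemma \ref{root} is in the spirit of Wise's omnipotence \cite{Wi00}. Adjusting hyperbolic elements so that edge groups match is the strategy of \cite{HsW10} for cubulations and of \cite{De} for CAT(0) metrics.

\subsection*{Structure of the Paper.} In \S\ref{s2} we introduce cocycles and prove the embedding criterion. In \S\ref{s3} we construct the finitely supported laws and prove Theorem \ref{tubular}. In \S\ref{s4} we study hyperbolic elements of actions on trees. Theorem \ref{main} is proved in \S\ref{s5}. We end with comments and a question in \S\ref{last}.

\section{Cocycles and an embedding criterion}\label{s2}

In this section we explain how to glue homomorphisms defined on finite index subgroups, and how the result yields an embedding in a RAAG. A \emph{distribution} is a finitely supported probability measure with rational weights. Actions on trees are without inversions.

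\begin{definition}
A \emph{$W$-cocycle} of a group $G$ consists of a nonempty finite right $G$-set $\Omega$ and a map $\alpha\colon\Omega\times G\to W$ with
\[\alpha(\omega,xy)=\alpha(\omega,x)\,\alpha(\omega x,y).\]
Equivalently, it is a homomorphism $G\to W\wr\Omega=W^\Omega\rtimes\mathrm{Sym}(\Omega)$. It is \emph{injective} if this homomorphism is.

If $C\le G$ is finitely generated abelian, then $\alpha(\omega,\cdot)$ is a homomorphism on a finite index subgroup of $C$. This is the \emph{label} of $C$ at $\omega$. Two labels are identified if they are conjugate in $W$ on a finite index subgroup of $C$. The \emph{law} of $C$ is the distribution of its label at a uniformly random $\omega$. It is \emph{symmetric} if it is invariant under the inversion of $C$. The label and law of an element $x$ are those of $\langle x\rangle$.
\end{definition}

For $W=\Q$ a label is an element of $\Hom(C,\Q)$. The label of $x$ is then the number $\alpha_x(\omega)=\alpha(\omega,x^n)/n$, where $x^n$ acts trivially on $\Omega$. In general, the label of $yCy^{-1}$ at $\omega$ corresponds to that of $C$ at $\omega y$. So conjugate subgroups have the same law, and the label of $C$ is constant on orbits of its centralizer. We use five operations.

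\begin{itemize}
\item \emph{Mixing.} Disjoint unions of copies of cocycles realize any rational convex combination of their laws.
\item \emph{Adding.} $\Q$-cocycles can be added on the product of their sets. The summands are independent.
\item \emph{Centring.} The mean $x\mapsto\E\,\alpha(\cdot,x)$ of a $\Q$-cocycle is a homomorphism. Subtracting it does not change the labels of an element whose law has mean zero.
\item \emph{Inducing.} A cocycle of a finite index normal subgroup $N$ induces a cocycle of $G$, which is injective if the first one is. The induced law of $x\in N$ is the average of the laws of its $G$-conjugates.
\item \emph{Exponentiating.} A $\Q$-cocycle $\alpha$ of a finitely generated group takes values in some $\frac1D\Z$. Given $u\in W$, compose $\alpha$ with the cocycle of $\frac1D\Z$ induced from $\Z\to W$, $1\mapsto u$. This gives a $W$-cocycle $u^\alpha$, in which each label $\xi$ is replaced by $u^\xi$.
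\end{itemize}

Every RAAG embeds in a right-angled Coxeter group (RACG) \cite{HsW99}, and RACGs are virtually special \cite{HW10}. Hence a group is virtually special if and only if it has an injective cocycle with values in a finitely generated RACG.

Call $H\le G$ \emph{fully separable} if all finite index subgroups of $H$ are separable in $G$. Each of them then contains $N\cap H$ for some finite index normal subgroup $N$ of $G$. Recall that the \emph{path group} of a graph of groups is generated by the vertex groups and by one letter for each edge, which conjugates the two copies of the edge group. The fundamental group is the subgroup of loops at a base vertex.

\begin{lemma}\label{glue}
Let $G$ be the fundamental group of a finite graph of groups with fully separable vertex and edge groups, the latter being finitely generated abelian. Let $\alpha_v$ be $W$-cocycles of the vertex groups, on sets $\Omega_v$, such that each edge group has the same law at its two ends. Then the path group, and hence $G$, has a cocycle $\alpha$ on a set $\Omega$ whose restriction to each $G_v$ is the pull-back of $\alpha_v$ along an equivariant map $\Omega\to\Omega_v$ with fibres of constant size.

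If $W=\Q$, we may assume for each edge letter $e$ that $\alpha(\cdot,e)$ sums to zero over every orbit of $G_e$.
\end{lemma}

\begin{proof}
Choose a finite index normal subgroup $N$ such that $N\cap G_v$ acts trivially on $\Omega_v$, and such that equal labels of $G_e$, at either end, are conjugate on $N\cap G_e$. Pull $\alpha_v$ back to a union of copies of $\Omega_v\times G/N$. We choose these unions to have equal size and identify them with one set $\Omega$. At either end of $e$, every point has stabilizer $N\cap G_e$ in $G_e$.

A cocycle on a transitive set is determined, up to conjugacy in the wreath product, by the conjugacy class of its restriction to a point stabilizer. The two cocycles of $G_e$ have equally many orbits with each label, so they are conjugate in $W\wr\Omega$. Send the letter $e$ to a conjugator. If $W=\Q$, adding a $G_e$-invariant function to $\alpha(\cdot,e)$ preserves the relations, which gives the last claim.
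\end{proof}

We turn to the embedding criterion, which needs two lemmas.

\begin{lemma}\label{britton}
Let $G$ act cocompactly on a tree, and let $f\colon G\to B$ be injective on vertex stabilizers. For each $e$ in a set of representatives of the edge orbits, let $D_e\le B$ satisfy $G_v\cap f^{-1}(D_e)=G_e$ for both endpoints $v$ of $e$. Then $G$ embeds in $\langle B,\tau_e\mid[\tau_e,D_e]=1\rangle$ by a homomorphism that is conjugate to $f$ on each vertex stabilizer.
\end{lemma}

\begin{proof}
Orient the representatives. Assign $f(x)\tau_ef(x)^{-1}$ to the edge $xe$, and the inverse element to its reverse. Let $\tau(v,w)$ be the product of these elements along the geodesic from $v$ to $w$. Fix a vertex $o$ and put $\hat f(x)=\tau(o,xo)f(x)$. This is a homomorphism, and on $G_v$ it is the conjugate of $f$ by $\tau(o,v)$.

Suppose two consecutive stable letters in $\hat f(x)$ are mutually inverse. They come from distinct edges $ye$ and $y'e$ with $yv=y'v$ for an endpoint $v$ of $e$. The element between them is $f(y^{-1}y')$, which is not in $D_e$. By Britton's lemma, $\hat f(x)\neq1$ if $xo\ne o$. Finally, $\hat f=f$ on $G_o$.
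\end{proof}

\begin{lemma}\label{parabolic}
Let $C$ be an abelian subgroup of a finitely generated $\mathrm{RAAG}$ $A$. There are a finite index subgroup $A'\ge C$, a finitely generated $\mathrm{RAAG}$ $B$, a subgroup $D\le B$ generated by standard generators, and a homomorphism $j\colon A'\to B$ with $j^{-1}(D)=C$.
\end{lemma}

\begin{proof}
Let $\hat C\ge C$ be a maximal abelian subgroup. Roots are unique in $A$, so no finite index subgroup of $\hat C$ lies in an abelian subgroup of larger rank. By the cubical flat torus theorem \cite{WW}, such a subgroup acts cocompactly on a convex subcomplex of the universal cover of the Salvetti complex $S$. After conjugating, we get a local isometry $Y\to S$ with $Y$ compact and $\pi_1Y=\hat C$.

For each generator $a$, close every maximal $a$-path of $Y$ that is not already a cycle, including those of length zero, with a \emph{new} $a$-edge. The result is the $1$-skeleton of a finite cover $S'$ of $S$ that retracts onto $Y$ \cite[\S6]{HW08}. If $a$ and $b$ commute, each component of the part of $Y$ labelled by $a,b$ is a torus, or the product of a path with a path or a circle. Hence opposite edges of a square of $S'$ are both old or both new.

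Let $B_1$ be the RAAG with generators $a,a'$ for each $a$, in which $a$ and $a'$ commute with $b$ and $b'$ whenever $a\neq b$ commute in $A$. Reading $a$ on old edges and $a'$ on new edges defines $j_1\colon\pi_1S'\to B_1$. A geodesic word of $A$ is sent to a geodesic word, because $B_1$ projects back to $A$. So its image lies in the subgroup $D_1$ generated by the unprimed letters only if it uses no new edge. Thus $j_1^{-1}(D_1)=\hat C$.

Let $j_2\colon\pi_1S'\to\hat C\to\hat C/C$ be given by the retraction, and let $A'$ be the preimage of a free abelian subgroup $B_2$ of finite index in $\hat C/C$. Take $B=B_1\times B_2$, $D=D_1\times1$ and $j=(j_1,j_2)$.
\end{proof}

\begin{proposition}\label{embed}
Let $G$ act cocompactly on a tree with finitely generated abelian edge stabilizers. Let $f\colon G\to A$ be injective on vertex stabilizers, where $A$ is virtually special. Then $G$ is virtually special. Moreover, $G$ embeds in a virtually special group containing $A$ by a homomorphism that is conjugate to $f$ on each vertex stabilizer.
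\end{proposition}

\begin{proof}
For the first claim we may pass to a finite index subgroup and assume that $A$ is a RAAG. Apply Lemma \ref{parabolic} to $f(G_e)$ for one edge $e$ in each orbit. Choose a finite index normal subgroup $N$ of $G$ that $f$ maps into all the resulting subgroups $A'$. For a representative $xe$ of each $N$-orbit of edges, define $j_{xe}(y)=j(f(x^{-1}yx))$ for $y\in N$. As $f$ is injective on vertex stabilizers, $j_{xe}^{-1}(D)$ meets the stabilizer of either endpoint of $xe$ exactly in $N_{xe}$.

The product of $f$ and all the $j_{xe}$ maps $N$ to a RAAG. It satisfies the hypothesis of Lemma \ref{britton} for subgroups generated by standard generators. The HNN extension in that lemma is then a RAAG, so $G$ is virtually special.

For the second claim, let $\hat A=\langle A,\tau_e\mid[\tau_e,f(G_e)]=1\rangle$. It retracts onto $A$, so it is virtually special by the first claim. Apply Lemma \ref{britton} with $D_e=f(G_e)$.
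\end{proof}

\section{Tubular groups}\label{s3}

In this section we prove Theorem \ref{tubular}. Gaussian measures have properties (1) and (2) below; the point of the lemma is that finite support is possible.

\begin{lemma}\label{tomo}
For $j=1,\dots,m$, let $\Lambda_j\cong\Z^2$ carry a rational inner product, let $Z_j\subset\Lambda_j$ be a nonempty finite set of primitive vectors, and let $S_j$ be a finite subset of $\Lambda_j^*=\Hom(\Lambda_j,\Z)$. There are symmetric distributions $\mu_j$ on $\Lambda_j^*$ with the following properties, where $\xi$ has law $\mu_j$ and $z\in Z_j$.
\begin{enumerate}[label=(\arabic*)]
\item The law of $\xi(z)$ depends only on the length $|z|$, and not otherwise on $j$ or $z$.
\item $\E[\,\xi(x)\mid\xi(z)=s\,]=s\langle x,z\rangle/|z|^2$ for all $x\in\Lambda_j$.
\item The support of $\mu_j$ contains $S_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Symmetry can be obtained at the end by averaging with the image under $\xi\mapsto-\xi$. So assume that no two vectors of $Z_j$ are parallel. For $z\in Z_j$, let $v_z$ generate $\{\xi\in\Lambda_j^*:\xi(z)=0\}$, and let $y_z\in\Lambda_j\otimes\Q$ be orthogonal to $z$ with $v_z(y_z)=1$. For a finitely supported real function $f$ on $\Lambda_j^*$ and $s\in\Z$, put
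\[f_z^0(s)=\sum_{\xi(z)=s}f(\xi),\qquad f_z^1(s)=\sum_{\xi(z)=s}\xi(y_z)f(\xi).\]
Our unknowns are finitely supported real functions $\mu_j$ on $\Lambda_j^*$ and $\nu_r$ on $\Z$, where $r$ runs over the lengths $|z|$. Their \emph{error} is the family of functions
\[E_z^0=(\mu_j)_z^0-\nu_{|z|},\qquad E^1_z=(\mu_j)_z^1 .\]
It depends linearly on the unknowns, with rational coefficients. It suffices to achieve zero error with $\mu_j$ nonzero, nonnegative, and positive on $S_j$. Indeed, there is then a rational solution with the same supports and signs, which we normalize.

Give $\Lambda_j^*\otimes\R$ the dual norm, and let $R_z$ be the line $\xi(y_z)=0$. On $R_z$ we have $|\xi(z)|=|\xi||z|$. Fix $\kappa<1$ larger than the absolute value of the cosine of the angle between any two distinct vectors of any $Z_j$. Let $M$ be large and put $\eta=M^{-a}$, where $a$ is a constant chosen below. Call $s$ \emph{inner} for $z$ if $|s|\le\kappa M|z|$.

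\emph{Step 1: an approximate solution.} Let $\psi$ be a smooth rotation invariant probability density on the plane that is positive on the open unit disc and zero elsewhere. Let $\psi_1$ be the density of one coordinate. With $c_j$ the covolume of $\Lambda_j^*$, put
\[\mu_j(\xi)=\frac{c_j}{M^2}\,\psi\Big(\frac\xi M\Big),\qquad \nu_r(s)=\frac1{Mr}\,\psi_1\Big(\frac s{Mr}\Big)+\eta\,\mathbf 1_{|s|\le Mr}.\]
Since $z$ is primitive, each line $\xi(z)=s$ meets $\Lambda_j^*$ in a coset of $\Z v_z$. By Poisson summation, the two sums over this coset differ from the corresponding integrals by $O(M^{-k})$ for every $k$, uniformly in $s$. The first integral is the first term of $\nu_{|z|}(s)$. The second vanishes by reflection in $R_z$. Hence the error at $s$ is $(-\eta+o(\eta),o(\eta))$ if $|s|\le M|z|$, and zero otherwise.

\emph{Step 2: the outer lines.} Let $\kappa M|z|<|s|\le M|z|$. Add masses to $\mu_j$ at the two lattice points with $\xi(z)=s$ and $1\le|\xi(y_z)|<2$, so as to cancel $E_z^0(s)$ and $E_z^1(s)$. For large $M$ these masses are positive and $O(\eta)$. The two points have norm at most $M+O(1)$ and lie within a bounded distance of $R_z$. By the choice of $\kappa$, their values on every other $z'\in Z_j$ are inner. After doing this for all $z$ and $s$, the error is supported on inner values and is $O(M^2\eta)$.

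\emph{Step 3: the inner lines.} Fix $z\in Z_j$. Let $\Delta=\prod_{z'\ne z}(1-T_{z'})^2$, where $T_{z'}$ is translation by $v_{z'}$. For every $f$ we have $(\Delta f)^0_{z'}=(\Delta f)^1_{z'}=0$ when $z'\neq z$. Identify functions on $\Z$ with Laurent polynomials in $X$. Then
\[(\Delta f)_z^0=Pf_z^0,\qquad(\Delta f)_z^1=Pf_z^1+P'f_z^0,\]
where $P=\prod_{z'\ne z}(1-X^{v_{z'}(z)})^2\neq0$ and $P'$ is another fixed Laurent polynomial. Dividing the positive and negative parts separately by $P$, write
\[E_z^0=Pg^0+\rho^0,\qquad E_z^1-P'g^0=Pg^1+\rho^1.\]
Here $\rho^0,\rho^1$ are supported in a fixed interval, and $g^0,g^1$ in $|s|\le\kappa M|z|+O(1)$. The roots of $P$ have modulus one, so the expansions of $1/P$ at $0$ and $\infty$ have polynomially growing coefficients. Hence all four polynomials have coefficients $O(M^b\eta)$, with $b$ independent of $a$. Choose $f$ with $f_z^0=g^0$ and $f_z^1=g^1$, supported on the points with $1\le|\xi(y_z)|<2$, and subtract $\Delta f$ from $\mu_j$. Do this for every $z$.

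The remaining error is $O(M^b\eta)$. It lies in a fixed finite dimensional space, and it lies in the image of the error map. Fix a linear right inverse of the error map on the intersection of these two spaces. It removes the remaining error by a correction of size $O(M^b\eta)$ with fixed finite support.

All changes to $\mu_j$ in Step 3 are $O(M^{b-a})$ and occur where $|\xi|\le\kappa M+O(1)$. There $\mu_j$ was at least a fixed positive multiple of $M^{-2}$. Taking $a=b+3$ and $M$ large finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tubular}]
A virtually special tubular group is residually finite, and it is CAT(0) by \cite[Lemma 4.4]{Wi14}. Conversely, let $G$ be CAT(0) and residually finite. By \cite[Theorem 1.1]{HWW}, after passing to a finite index subgroup we may assume that every edge group is generated by a primitive vector in both adjacent vertex groups.

By the flat torus theorem \cite[II.7.1]{BH}, translation length gives inner products on the vertex groups such that the two images of each edge generator have equal length. These conditions are rational linear equations, so there are also rational inner products satisfying them. Apply Lemma \ref{tomo} to the edge generators, with $S_v$ a basis of $G_v^*$. Choose a finite set $\Omega$ and homomorphisms $G_v\to\Z^\Omega$ whose coordinates are distributed according to $\mu_v$. They are injective by (3). By (1), the two images of an edge generator differ by a permutation of $\Omega$. Hence we obtain a homomorphism $G\to\Z\wr\Omega$ that is injective on vertex groups, and Proposition \ref{embed} applies.

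The last statement follows because free-by-cyclic groups are residually finite.
\end{proof}

\section{Hyperbolic elements}\label{s4}

In this section we prescribe the laws of hyperbolic elements without changing those of elliptic elements.

Two nontrivial elements of a torsion-free group are \emph{related} if they have conjugate nonzero powers. A nontrivial element $x$ is \emph{isolated} if the commensurator of $\langle x\rangle$ is cyclic. This property is unaffected by taking powers or by passing to a finite index subgroup. If $x$ is isolated and lies in a finite index normal subgroup $N$, then two conjugates of $x$ that are related in $N$ are conjugate in $N$.

\begin{definition}\label{tame}
A cocompact acylindrical action of a finitely generated torsion-free group $G$ on a tree $T$ is \emph{tame} if the vertex and edge stabilizers are finitely generated and fully separable, the edge stabilizers are abelian, and the following holds.
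\begin{itemize}
\item[$(*)$] Every axis contains edges $e,f_1,\dots,f_r$ with this property. For each $i$ there are a vertex $v_i$ with $G_e,G_{f_i}\le G_{v_i}$, a finite index subgroup $H_i\le G_{v_i}$, and a homomorphism $h_i\colon H_i\to\Z$ vanishing on $H_i\cap G_{f_i}$, such that the $h_i$ span $\Hom(G_e,\Q)$.
\end{itemize}
\end{definition}

The action of a finitely generated free group on its Cayley tree is tame, with $r=0$. Tameness passes to finite index subgroups. By acylindricity the stabilizer of an axis is a torsion-free subgroup of the infinite dihedral group, so hyperbolic elements are isolated.

For the rest of the section we fix a tame action and a finite set $\M$ of pairwise unrelated hyperbolic elements.

\begin{lemma}\label{circles}
Let $d\ge1$. Every finite index subgroup of $G$ contains a finite index normal subgroup $N$ of $G$ such that the following hold in the graph $\Gamma=N\backslash T$.
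\begin{enumerate}[label=(\arabic*)]
\item The axis of each conjugate of each $g\in\M$ wraps, without backtracking, around an embedded circle whose length is divisible by $d$.
\item Each of these circles arises from only one $g\in\M$, and with only one orientation.
\item For some $K$, these circles have length greater than $2K+1$, and no two of them share a subpath of length $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The axes make finitely many turns up to the action of $G$. Since edge stabilizers are separable, the axes are immersed in $N\backslash T$ for all sufficiently small $N$.

Next let $g\in\M$, and let $b\ne g$ belong to $\M\cup\M^{-1}$. We claim that for some $N$, and hence for all smaller $N$, no translate of the oriented axis $(e_i)_{i\in\Z}$ of $g$ has the same image as the oriented axis $(e_i')_{i\in\Z}$ of $b$, up to a shift of indices. Suppose not. Only finitely many shifts matter. By compactness, after reindexing there is an element $\hat x$ of the profinite completion of $G$ with $\hat xe_i=e_i'$ in every $N\backslash T$, for all $i$. Thus $\hat x\in y_i\overline{G_{e_i}}$, where $y_i\in G$ satisfies $y_ie_i=e_i'$ and bars denote closures.

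Take $e,f_1,\dots,f_r$ as in $(*)$ on the axis of $g$. After conjugating $b$ we have $\hat x\in\overline{G_e}$. Put $C=G_e\cap\bigcap H_i$, and write $\hat x=a\hat x_0$ with $a\in G_e$ and $\hat x_0\in\overline C=C\otimes\hat\Z$. For each $i$ we can also write $\hat x=y\hat c$ with $y\in G$ and $\hat c\in\overline{G_{f_i}\cap H_i}$. Then
\[\hat x_0\hat c^{-1}=a^{-1}y\in G\cap\overline{H_i}=H_i.\]
By full separability $h_i$ extends continuously to $\overline{H_i}\to\hat\Z$, and we get $h_i(\hat x_0)\in\Z$. The $h_i$ embed $C$ in $\Z^r$, and $\hat\Z/\Z$ is torsion-free, so $\hat x_0\in C$. Hence $\hat x\in G$. By separability, $\hat xe_i=e_i'$ holds in $T$ for all $i$. So $g$ and $b$ have conjugate positive powers. This is impossible, since $g$ is isolated and the elements of $\M$ are unrelated. The claim follows.

Choose $N_1$ satisfying these conclusions, and put $\Gamma_1=N_1\backslash T$. The axes give finitely many periodic reduced paths in $\Gamma_1$. So there is $K$ such that distinct lines among their lifts to the universal cover share fewer than $K$ edges. By Marshall Hall's theorem \cite{St}, all these lines wrap around embedded circles in some finite characteristic cover of $\Gamma_1$. Passing further to the mod $m$ homology cover multiplies the lengths of these circles by $m$. Take $m$ a large multiple of $d$, and let $N$ be the preimage of the resulting subgroup under $N_1\to\pi_1\Gamma_1$. It is normal in $G$, because the kernel of this map is generated by the vertex stabilizers of $N_1$.
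\end{proof}

Below, ``circle'' means one of the circles in Lemma \ref{circles}.

\begin{lemma}\label{root}
Let $\gamma$ be a loop going once around a circle $C$. Let $W$ be a group generated by elements of finite order, and let $U\in W$. There is a $W$-cocycle of $\pi_1\Gamma$ in which $\gamma$ has the label $\gamma\mapsto U$ at one point and the trivial label at all other points, while the other circles have only trivial labels.
\end{lemma}

\begin{proof}
Choose $w_1,\dots,w_n$ of finite order with $Uw_1\cdots w_n=1$. Fix an edge $e$ of $C$. Let $C=C_1,\dots,C_k$ be the circles containing $e$, oriented along $e$. Lift them to lines through one lift of $e$ in the universal cover. Let $D$ be the union of the segments of length $2K+1$ of these lines that are centred at this edge. By Lemma \ref{circles}(3), the tree $D$ has $2k$ distinct leaves: a forward one and a backward one for each $C_j$.

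Take copies $D_0,\dots,D_n$ of $D$, with central edges $e_0,\dots,e_n$. Attach an arc reading the rest of $C_j$ from the $j$-th forward leaf of $D_i$ to the $j$-th backward leaf of $D_i$ if $j=1$, and of $D_{i+1}$ if $j\ge2$. Indices are taken modulo $n+1$. The resulting graph is immersed in $\Gamma$, so it extends to a finite cover \cite{St}. Write $U$ on $e_0$, write $w_i$ on $e_i$ for $i\geq1$, and write $1$ on all other edges. Multiplying along lifts of loops defines a cocycle.

A lift of a circle that meets some $e_i$ lies in the graph we built. For $j\ge2$ there is one such lift of $C_j$, and it reads $Uw_1\cdots w_n=1$. For $C_1$ there are $n+1$ such lifts, each of degree one, and they read $U,w_1,\dots,w_n$. Elements of finite order give trivial labels.
\end{proof}

\begin{proposition}\label{flex}
Let $g\in\M$. Each of the following can be realized by a cocycle of $G$ in which all elliptic elements and all other elements of $\M$ have only trivial labels.
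\begin{enumerate}[label=(\alph*)]
\item For a $\mathrm{RACG}$ $W$ and a nontrivial $W$-label $\ell$ of $g$: the label $\ell$ occurs, and it is the only nontrivial label of $g$.
\item For a distribution $\lambda$ on $\Q$ with mean zero: the law of $g$ is $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\tau$ be the translation length of $g$. We construct a cocycle of $\pi_1\Gamma$, pull it back to $N$, and induce it to $G$. Elliptic elements of $N$ die in $\pi_1\Gamma$.

(a) Represent $\ell$ by $g^n\mapsto w$ with $n>0$, and take $d=n\tau$ in Lemma \ref{circles}. Choose a circle arising from $g$, of length $kd$ say. Apply Lemma \ref{root} with $U=w^k$.

(b) Let $C$ be a circle arising from $g$. Write $\lambda$, rescaled by $|C|/\tau$, as the uniform distribution on a list $a_1,\dots,a_p$ with $p\ge2$. Let $W\le\Q\wr(\Z/p)$ be generated by the cyclic shift $\sigma$ and the vectors $x\in\Q^p$ with coordinate sum zero. Each $x\sigma$ has order $p$, so $W$ is generated by elements of finite order. Lemma \ref{root} with $U=(a_1,\dots,a_p)$ gives a homomorphism $\pi_1\Gamma\to W\wr\Omega$. It sends a power $\gamma^m$ to $(U^m,1,\dots,1)$, and the other circles to elements of finite order.

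The group $W$ has a tautological $\Q$-cocycle on $\Z/p$. Summing over coordinates gives a $\Q$-cocycle of $W\wr\Omega$ on $(\Z/p)^\Omega$. In the composite cocycle, the label of $\gamma$ is uniformly distributed on $a_1,\dots,a_p$, and the other circles have label zero. Now add these cocycles over all circles $C$ arising from $g$. By Lemma \ref{circles}(2), every conjugate of $g$ gets the law $\lambda$, after the rescaling appropriate to a power lying in $N$.
\end{proof}

A distribution $\nu$ on $\Q$ is \emph{admissible} if it is symmetric and $0<\nu(0)<1$. Let $\alpha$ be a $\Q$-cocycle of $G$ on $\Omega$, and let $g$ be hyperbolic. Let $\I_g$ be the space of functions $\chi\colon\Omega\to\R$ such that, for each edge $e$ of the axis of $g$, the value $\chi(\omega)$ is determined by the label of $G_e$ at $\omega$. We say that $\alpha$ has \emph{no drift along $g$} if $\E[\chi\,\alpha_g]=0$ for all $\chi\in\I_g$. This condition is invariant under conjugating $g$.

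\begin{proposition}\label{adjust}
Suppose that $\alpha$ has no drift along any $g\in\M$. Given admissible distributions $\nu_g$, there is a $\Q$-cocycle in which each $g\in\M$ has law $\nu_g$, and each elliptic element has the same law as in $\alpha$.
\end{proposition}

\begin{proof}
\emph{Step 1: shrinking.} Given $\varepsilon>0$, we first make all labels of the elements of $\M$ at most $\varepsilon$ in absolute value, keeping their means zero.

Take $N$ from Lemma \ref{circles}, acting trivially on $\Omega$. Then $\alpha$ restricts to a homomorphism $h\colon N\to\Q^\Omega$. Regard $N$ as the fundamental group of a graph of groups over $\Gamma$, and extend $h$ to the path group by sending a maximal tree to zero. Orient the edges of $\Gamma$ and give them integer weights $w(e)$, so that no circle has signed total weight zero. Let $p$ be a large prime. For each edge $e$ and each $i\in\Z/p$, choose uniformly and independently a permutation $\sigma_{e,i}$ of $\Omega$ that preserves the label of the edge group of $e$.

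Define a cocycle $\beta$ of the path group on $\Z/p\times\Omega$ as follows. Vertex groups act trivially, and the letter $e$ sends $(i,\omega)$ to $(i+w(e),\omega\sigma_{e,i})$. The value at $(i,\omega)$ of any of these generators $x$ is $h(x)(\omega)$. The edge relations hold because the $\sigma_{e,i}$ preserve labels. Elliptic elements of $N$ keep their laws. Also, $\beta$ and $\alpha$ have the same mean on $N$, and this mean vanishes on powers of conjugates of $g\in\M$, since $1\in\I_g$.

Let $\gamma\in N$ be a conjugate of $g^{[G:N]}$ with $g\in\M$. There are finitely many such $\gamma$ up to conjugacy in $N$. Represent $\gamma$ by a cyclically reduced loop. It runs $j$ times around a circle; put $k=\lfloor p/j\rfloor$. From any starting point $(i,\omega_0)$, the loop $\gamma^k$ uses each $\sigma_{e,i'}$ at most once. Hence the $\Omega$-coordinates $\omega_0,\dots,\omega_k$ after successive periods form a Markov chain. Its transition operator $P$ is the product along $\gamma$ of the orthogonal projections $P_e$ of $\R^\Omega$ that average over points with the same label of $e$.

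The common range of these $P_e$ is $\I_\gamma$. Let $\Pi$ be the orthogonal projection onto it. Since $P^*$ is a product of the same projections, its fixed space is $\I_\gamma$. So the range of $1-P$ is $\ker\Pi$.

Let $X_t$ be the contribution of the $t$-th period to $\beta((i,\omega_0),\gamma^k)$. Given the past, its expectation is $q(\omega_{t-1})$. Here $q$ is the sum, over the letters $x$ of $\gamma$, of $h(x)$ with some of the $P_e$ applied to it. As $\Pi P_e=\Pi$, we get $\Pi q=\Pi h(\gamma)$, which is zero because there is no drift. Write $q=(1-P)\psi$. Then the variables $X_t+\psi(\omega_t)-\psi(\omega_{t-1})$ are martingale differences, bounded independently of $p$. By Azuma's inequality, for large $p$,
\[\Pr\big(|\beta((i,\omega_0),\gamma^k)|>\varepsilon k\big)\le2e^{-ck},\]
with $c>0$ independent of $p$. There are only $O(p)$ triples $(\gamma,i,\omega_0)$. So for large $p$ some choice of permutations avoids all these events. For this choice all labels of each $\gamma$ are at most $\varepsilon$ in absolute value. Induce $\beta$ to $G$.

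\emph{Step 2: spreading.} Put $m_g=\sum_y|y|\nu_g(y)$, and use Step 1 with $\varepsilon=\min m_g$. For $|x|\le\varepsilon$, the formula
\[\nu_{g,x}(y)=\big(1+x\operatorname{sign}(y)/m_g\big)\nu_g(y)\]
defines a distribution with mean $x$. Let $N'$ be a normal subgroup of finite index $n$ acting trivially on the set from Step 1. Each point $\omega$ of that set gives a homomorphism $h_\omega\colon N'\to\Q$.

Choose representatives $\gamma$ of the $N'$-conjugacy classes of conjugates of the elements $g^n$, $g\in\M$. They are pairwise unrelated in $N'$. By Proposition \ref{flex}(b) for $N'$, we can add to $h_\omega$ one cocycle for each $\gamma$, so that the label of $\gamma$ divided by $n$ has law $\nu_{g,x}$, where $x=h_\omega(\gamma)/n$. Mix over $\omega$ with equal weights and induce to $G$. The law of $g$ is the average of $\nu_{g,x}$ over the old labels $x$ of $g$. These have mean zero, so the average is $\nu_g$. The laws of elliptic elements are unchanged.
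\end{proof}

\section{Free-by-cyclic groups}\label{s5}

In this section we prove Theorem \ref{main}. Recall that a polynomially growing outer automorphism has a power that is UPG, that is, also unipotent on homology \cite[Corollary 5.7.6]{BFH}. We use the following splittings. Part (2) is from \cite[Proposition 5.2.2]{AM}, part (3) is from \cite[Proposition 2.5]{AHK}, and acylindricity is proved in \cite{KV}; see also the summary in \cite{DHKT}.

\begin{theorem}\label{split}
Let $G=F\rtimes_\Phi\Z$, where $\Phi$ is $\mathrm{UPG}$ of degree $d$.
\begin{enumerate}[label=(\arabic*)]
\item If $d=0$, then $G\cong F\times\Z$.
\item If $d=1$, then $G$ acts minimally and $4$-acylindrically on a bipartite tree $T$. A white vertex has stabilizer $F_v\times\langle z_v\rangle$ with $F_v$ nonabelian free. The stabilizer of a black vertex is a maximal $\Z^2$ subgroup, and it fixes all incident edges.
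\item If $d\ge2$, then $G$ acts cocompactly and $2$-acylindrically on a tree $T$ with infinite cyclic edge stabilizers. Each vertex stabilizer is $\Z$ or a $\mathrm{UPG}$ mapping torus of smaller degree.
\end{enumerate}
All stabilizers have the form $F'\rtimes\langle t\rangle$, with $F'\le F$ finitely generated and $t\notin F$.
\end{theorem}

We say that a finite index subgroup of such a group has \emph{level} $d$, and we let it act on the same tree. The group $\Z$ has level $0$. Let us record some consequences, which hold for all groups of the given level.

\emph{Separability.} By Hall's theorem, $F'$ is an intersection of finite index subgroups $K$ of $F$. Replacing $K$ by $\bigcap_it^iKt^{-i}$ shows that $F'\rtimes\langle t\rangle$ is separable. Its finite index subgroups have the same form, so all stabilizers are fully separable.

\emph{Level $1$.} An edge $e$ at a white vertex $v$ has stabilizer $\langle c_e\rangle\times\langle z_v\rangle$, with $c_e\in F_v$. So $z_v$ fixes the ball of radius two about $v$. If two white neighbours of a black vertex had commensurable centres, some nontrivial element would fix a segment of length six. The same would happen if two edges at a white vertex had commensurable stabilizers. Both are therefore impossible. In particular, the elements $c_e$ for distinct edges at $v$ in the quotient graph are unrelated in $F_v$. The isolated elements of $G$ are exactly the hyperbolic ones.

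\emph{Level at least $2$.} The edges whose stabilizers are commensurable with a given $G_e$ form a subtree of diameter at most two, that is, a star. Choose a centre for each star equivariantly; there is a choice only if the star is a single edge. Every edge then has a \emph{centre end} and a \emph{leaf end}. If $v$ is the leaf end of $e$, a generator of $G_e$ is isolated in $G_v$. It is unrelated in $G_v$ to the generators of the edges at $v$ outside the $G_v$-orbit of $e$. The commensurator of $G_e$ in $G$ fixes the centre, so the generator is isolated in $G$ if and only if it is isolated at the centre end. Likewise, an element of $G_v$ that is unrelated to all edge generators is isolated in $G$ if and only if it is isolated in $G_v$.

\begin{definition}\label{euclid}
A group of level $1$ is \emph{Euclidean} if there are inner products on the black stabilizers $G_b$ and homomorphisms $\theta_v\colon G_v\to\R$ on the white stabilizers, all compatible with conjugation, such that
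\[\langle x,z_v\rangle=\theta_v(x)\qquad\text{whenever $b$ is adjacent to $v$ and $x\in G_b$.}\]
The \emph{linear pieces} of a group of level $d$ are the groups of level $1$ reached by repeatedly passing to vertex stabilizers. For a general polynomially growing monodromy, we take the linear pieces of the mapping torus of a UPG power.
\end{definition}

Being Euclidean passes to finite index subgroups. The equations are rational and linear, so the inner products and the $\theta_v$ may be taken rational.

\begin{lemma}\label{necessary}
A group of level $1$ is Euclidean if it acts properly by semisimple isometries on a complete $\mathrm{CAT(0)}$ space, or if it has $\mathrm{(VRC)}$.
\end{lemma}

\begin{proof}
In the first case, translation length gives the inner products by the flat torus theorem. The group $G_v$ preserves the splitting $\mathrm{Min}(z_v)=Y\times\R$ and acts on $\R$ by translations \cite[II.6.8]{BH}. Let $\theta_v$ be this translation multiplied by the length of $z_v$.

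In the second case each $G_b$ is a virtual retract \cite[Proposition 1.5]{Mi}. So there is a $\Q$-cocycle $\alpha$ whose labels span every $\Hom(G_b,\Q)$. Put $\langle x,y\rangle=\E[\alpha_x\alpha_y]$ and $\theta_v(x)=\E[\alpha_{z_v}\,\alpha(\cdot,x)]$. The map $\theta_v$ is a homomorphism because $\alpha_{z_v}$ is $G_v$-invariant. Replacing $x\in G_b$ by a power that acts trivially gives the required identity.
\end{proof}

In the next two propositions, $G$ has level $d$ and its linear pieces are Euclidean. The order of the quantifiers in the first one is what makes the induction work.

\begin{proposition}\label{laws}
If $d\ge1$, the action of $G$ on $T$ is tame. Let $\B$ be a finite set of nontrivial elements that are not isolated, and let $\M$ be a finite set of pairwise unrelated isolated elements. There are admissible distributions $\nu_x$, $x\in\B$, with the following property. For every choice of admissible $\nu_x$, $x\in\M$, some $\Q$-cocycle of $G$ has law $\nu_x$ on each $x\in\B\cup\M$.
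\end{proposition}

\begin{proof}
We use induction on $d$. If $G\cong\Z$, then $\B$ is empty and we mix homomorphisms. For other groups of level $0$, the set $\M$ is empty. By Hall's theorem, each $x\in\B$ has a nonzero label in some cocycle. Mix these cocycles, their negatives, and the zero cocycle.

Now let $d\ge1$. To construct the cocycle we may pass to a finite index normal subgroup $N$, replace each element by the $N$-classes of conjugates of a power, and induce back. So we assume that the axes of the hyperbolic elements of $\M$ are immersed in the quotient graph.

\smallskip
\emph{Level $1$: tameness.} Let $v,b,w$ be consecutive vertices of an axis, with $b$ black. Let $e=[v,b]$, and let $f_1,f_2$ be the edges of the axis at $v,w$ that do not contain $b$. By Hall's theorem in $F_v$, there is a homomorphism $h_1$ on a finite index subgroup of $G_v$ that vanishes on $G_{f_1}$ but not on $G_b$. Define $h_2$ similarly at $w$. They vanish on the independent vectors $z_v$ and $z_w$ respectively, so they span $\Hom(G_b,\Q)$. This proves $(*)$.

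\smallskip
\emph{Level $1$: the cocycle.} Apply Lemma \ref{tomo} to the black groups of the quotient graph. Let $Z_b$ consist of the adjacent elements $z_v$. Let $S_b$ contain zero, a basis, and for each $z\in Z_b$ a nonzero functional vanishing on $z$. On $G_b$, mix homomorphisms according to $\mu_b$.

Let $v$ be white and put $\theta=\theta_v/\theta_v(z_v)$. Since $|z_v|^2=\theta_v(z_v)$, the variable $\xi(z_v)$ has the same law $\nu$ for all edges $e$ at $v$. For $s$ in the support of $\nu$, let $\lambda_{e,s}$ be the law of $\xi(c_e)-s\theta(c_e)$ given $\xi(z_v)=s$. It has mean zero by Lemma \ref{tomo}(2).

Conjugate the elements of $\B$ into white groups. Among their nontrivial images in $F_v$, choose representatives $x_i$ of the relatedness classes that contain no $c_e$. Proposition \ref{flex}(b) for $F_v$ gives cocycles $\beta_{e,s}$ with law $\lambda_{e,s}$ on $c_e$, and cocycles $\beta_i$ with a fixed admissible law on $x_i$. Each has zero labels on the other listed elements. Centre them, and let $\alpha_v$ be the mixture, with weights $\nu(s)$, of the cocycles
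\[s\theta+\sum_e\beta_{e,s}+\sum_i\beta_i .\]
The law of each incident edge group is then the appropriate $\mu_b$, and each element of $\B$ has an admissible law. Glue by Lemma \ref{glue} to obtain $\alpha$.

We check that $\alpha$ has no drift along $g\in\M$. Let $\chi\in\I_g$. At a white vertex $v$ of the axis, the two edges of the axis have distinct images in the quotient graph. Given $s=\alpha_{z_v}$, their labels depend on different summands above, so they are independent. Hence $\chi$ is a function of $\alpha_{z_v}$. For consecutive white vertices $v,w$, Lemma \ref{tomo}(2) now gives
\[\E[\chi\alpha_{z_w}]=\frac{\langle z_v,z_w\rangle}{|z_v|^2}\E[\chi\alpha_{z_v}],\qquad \E[\chi\alpha_{z_v}]=\frac{\langle z_v,z_w\rangle}{|z_w|^2}\E[\chi\alpha_{z_w}].\]
Since $z_v$ and $z_w$ are not parallel, both expectations vanish.

Write a power of $g$ that acts trivially as a cyclically reduced loop, in edge letters and elements of white groups. Expand $\E[\chi\,\alpha(\cdot,g^n)]$ by the cocycle identity. A letter $x$ with prefix $y$ contributes $\E[\chi'\alpha(\cdot,x)]$, where $\chi'(\omega)=\chi(\omega y^{-1})$. If $x$ is an edge letter, then $\chi'$ is invariant under the edge group, and the contribution is zero by the normalization in Lemma \ref{glue}. If $x\in G_v$, then $\chi'$ is a function of $s$. As the $\beta$'s are centred, the contribution is $\theta(x)\E[\chi's]=0$. So there is no drift, and Proposition \ref{adjust} completes this case.

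\smallskip
\emph{Level at least $2$: tameness.} Let $e$ be an edge of an axis, let $v$ be its leaf end, and let $f_1$ be the other edge of the axis at $v$. Pass to a finite index subgroup in which $e$ and $f_1$ lie in different orbits of the stabilizer of $v$. Let $a$ and $a_1$ generate their stabilizers. Then $a$ is isolated in the vertex group and unrelated there to $a_1$. By induction, the vertex group has a cocycle in which the label $0$ is less likely for $a$ than for $a_1$. At some point $\omega$, therefore, $a_1$ has label zero and $a$ does not. A multiple of the restriction of the cocycle to the stabilizer of $\omega$ is the homomorphism required in $(*)$.

\smallskip
\emph{Level at least $2$: the cocycle.} At each vertex $v$ of the quotient graph, list a generator for each incident edge end. Also list, after conjugating it into a vertex group, each elliptic element of $\B\cup\M$ that is unrelated to all edge generators. Apply the inductive hypothesis to $G_v$, the listed elements that are not isolated in $G_v$, and one representative of each relatedness class of the other listed elements. This fixes the laws of the former. Hence it fixes the laws of the elements of $\B$, each of which is related to one of them.

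Now let $\nu_x$, $x\in\M$, be given. We assign target laws to the isolated listed elements. An element of $\M$ gets its prescribed law. A class of isolated centre ends gets the suitably rescaled law $\nu_x$ if it is related in $G$ to some $x\in\M$, and an arbitrary admissible law otherwise. A leaf end gets the law of the centre end of the same edge. By induction, each $G_v$ has a cocycle with the target laws, and these agree across all edges.

We need one more property. Let $a$ be the generator at a leaf end at $v$. Write its target law as $\eta\nu'+(1-\eta)\nu''$ with $\nu',\nu''$ admissible and $\eta>0$, where $1-\nu'(0)$ is smaller than every atom of every law at $v$. Realize $\nu'$ and $\nu''$ on $a$ separately, with the other laws unchanged, and mix. In the part realizing $\nu'$, each possible label of any conjugate of another listed element occurs at some point where $a$ has label $0$. Mixing over all leaf ends $a$, we get a cocycle $\alpha_v$ with the target laws that has this property for each $a$.

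Glue the $\alpha_v$ by Lemma \ref{glue} and centre the result. The laws of the listed elements do not change. Let $g\in\M$ be hyperbolic, and consider an edge of its axis together with the other edge of the axis at its leaf end. By the property just arranged, a function determined by each of their two labels is constant. So $\I_g$ consists of constants, and the centred cocycle has no drift along $g$. Apply Proposition \ref{adjust}.
\end{proof}

\begin{proposition}\label{symmetric}
For every finite set $\mathcal E\subset G\setminus\{1\}$, there are a finitely generated $\mathrm{RACG}$ $W$ and an injective $W$-cocycle of $G$ in which each element of $\mathcal E$ has a symmetric law. In particular, $G$ is virtually special.
\end{proposition}

\begin{proof}
We enlarge $W$ by direct factors whenever necessary. For a tame action, the laws of finitely many hyperbolic elements can always be made symmetric. Indeed, keep one element from each relatedness class, and mix in cocycles from Proposition \ref{flex}(a) to supply the missing inverse labels. This preserves injectivity, and it adds only trivial labels for elliptic elements. So the statement holds for free groups. It follows for level $0$ by mixing with the projection $F\times\Z\to\Z\le D_\infty$.

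Let $d\ge1$. Take the vertex cocycles from the previous proof with $\B=\M=\emptyset$, and let $e$ be an edge of the quotient graph. If $d\ge2$, the law at the leaf end of $e$ can be replaced by any admissible law. If $d=1$, the law $\lambda_{e,0}$ can be replaced by any distribution with mean zero. Hence there is a nonzero $\xi_e\in\Hom(G_e,\Q)$, vanishing on $z_v$ if $d=1$, with the following property. For either sign, there is a \emph{perturbed family} of $\Q$-cocycles of the vertex groups whose laws agree across all edges except $e$, where they differ by
\[\pm\eta(\delta_{\xi_e}+\delta_{-\xi_e}-2\delta_0),\qquad\eta>0.\]
After mixing with the negative of the family, all elements have symmetric laws.

Conjugate the elliptic elements of $\mathcal E$ into vertex groups, white ones if $d=1$. If $d\ge2$, choose by induction an injective $W$-cocycle of each vertex group that is symmetric on these elements and on the edge generators. If $d=1$, choose such a cocycle for each free quotient $F_v$, and take trivial cocycles at the black vertices.

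For each edge $e$, count the points with each nontrivial label at its two ends, and take the difference. This difference is symmetric, so it is a rational combination of terms $\delta_\ell+\delta_{\ell^{-1}}$. Each such $\ell$ has the form $u^{r\xi_e}$ with $u\in W$ and $r\in\Q$, because $\ell$ factors through a cyclic group and, if $d=1$, kills $z_v$. Multiply a perturbed family by $r$, exponentiate it with $u$, and take copies so that its sets all have equal size. Adjoining this family changes the differences only at $e$, and there by a multiple of $\delta_\ell+\delta_{\ell^{-1}}$ with the sign of our choice. So a disjoint union of suitable numbers of copies has all differences zero.

If $d=1$, also adjoin an unperturbed family and its negative, exponentiated with an element of infinite order. This keeps the differences zero and makes the white cocycles injective on the centres. Finally, adjoin trivial cocycles to give all the sets equal size. The laws now agree across all edges.

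Lemma \ref{glue} gives a homomorphism $G\to W\wr\Omega$ that is injective on vertex stabilizers. Each elliptic element of $\mathcal E$ has a symmetric law, so the image of a nonzero power of it is conjugate to its inverse. By Proposition \ref{embed}, $G$ embeds in a virtually special group in which this is still true. Take an injective cocycle of that group with values in a RACG, and restrict it to $G$. The elliptic elements of $\mathcal E$ have symmetric laws, and the hyperbolic ones are handled by the first paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{symmetric} gives $(5)\Rightarrow(1)$. The implication $(1)\Rightarrow(3)$ is due to Agol \cite{Ag08}. Finitely generated RFRS groups have (VRC), and (VRC) passes to subgroups and to finite index overgroups; see \cite{Mi} and \cite[\S1.2]{MM}. This gives $(3)\Rightarrow(4)$.

If (1) holds, a finite index subgroup acts properly and semisimply on the universal cover $X$ of a Salvetti complex. The induced action of $G$ on a finite power of $X$ is proper. It is semisimple because each element has a semisimple power. So $(1)\Rightarrow(2)$. Finally, (2) and (4) pass to the linear pieces, so each of them implies (5) by Lemma \ref{necessary}.
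\end{proof}

\section{Comments and a question}\label{last}

Theorem \ref{main} applies to all the CAT(0) groups of polynomial growth in \cite{Ly} and \cite{De}. Here is a family, in general not tubular, for which it gives a complete answer.

\begin{example}
Let $G_w$ be the mapping torus of $a\mapsto a$, $b\mapsto b$, $c\mapsto cw$, where $w\in F_2=\langle a,b\rangle$. Delage \cite{De} shows that $G_w$ is CAT(0) if $w=1$ or $w\notin[F_2,F_2]$, and that otherwise it has no proper semisimple action on a CAT(0) space. Hence $G_w$ is virtually special exactly in the first case. In the second case it is not virtually RFRS.
\end{example}

A free-by-cyclic group of exponential growth is hyperbolic relative to finitely many free-by-cyclic subgroups of polynomial growth \cite{DL}. Proper semisimple actions restrict to subgroups, so Theorem \ref{main} has the following consequence for arbitrary monodromy.

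\begin{corollary}
Every $\mathrm{CAT(0)}$ free-by-cyclic group is either virtually special, or hyperbolic relative to a finite collection of proper virtually special subgroups.
\end{corollary}

A positive answer to Question \ref{q1} would therefore follow from a positive answer to the next question. Our method does not reach it, since Proposition \ref{embed} needs a splitting over abelian subgroups.

\begin{question}
Is a free-by-cyclic group of exponential growth virtually special whenever its maximal free-by-cyclic subgroups of polynomial growth are?
\end{question}

\end{document}
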